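\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}

\title{Monotonicity of Deviations along Golod Homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The deviations $\eps_n(R)$ of a local ring $R$ are the ranks of the components of its homotopy Lie algebra. It is an old problem to decide whether they are eventually non-decreasing. We prove that every Golod homomorphism adds to the deviations a sequence which is non-decreasing from $n=4$. This settles the problem, with a uniform threshold, for all rings obtained from a regular ring by a chain of Golod homomorphisms. No rationality of Poincar\'e series is assumed.

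For every monomial ring which is not a complete intersection we obtain the sharp chain $\eps_3\le\eps_4<\eps_5<\cdots$, and the formula $\eps_n\sim b\rho^n/n$ with an explicit integer $b$. This contains a positive answer to a question of Boocher, D'Al\`i, Grifo, Monta\~no and Sammartano. We prove the same asymptotic formula for all local rings with $\m^3=0$ that are not complete intersections. The problem for arbitrary local rings is not settled here.
\end{abstract}

\section{Introduction}

Let $(R,\m,k)$ be a commutative Noetherian local ring, and write $P^R_M(t)=\sum_i\dim_k\mathrm{Tor}^R_i(M,k)\,t^i$ for a finitely generated module $M$. The \emph{deviations} of $R$ are the exponents in the product
\[
P^R_k(t)=\prod_{i\ge1}\frac{(1+t^{2i-1})^{\eps_{2i-1}(R)}}{(1-t^{2i})^{\eps_{2i}(R)}}.
\]
They count the variables in an acyclic closure of $k$. If $R$ is a complete intersection then $\eps_n(R)=0$ for all $n\ge3$, and otherwise none of these numbers vanishes, by a theorem of Halperin \cite{Hal}. Some of what is known about their growth in the second case is as follows.
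\begin{enumerate}[i.]
\item The series $P^R_k$ has radius of convergence less than $1$, and the deviations grow exponentially along subsequences which are not too sparse. This is due to Avramov and to F\'elix--Thomas; see \cite[\S8.2]{Av}.
\item Boocher, D'Al\`i, Grifo, Monta\~no and Sammartano \cite{BDGMS} prove that $\eps_n\sim b\rho^n/n$ for Golod rings, and for quotients by edge ideals of claw-free graphs.
\item Related singularity analyses were made by Sun \cite{Sun} for Betti numbers over generalized Golod rings, and by Lambrechts \cite{Lam} for loop spaces.
\end{enumerate}

We are interested in two questions. The first goes back to Avramov's work on exponential growth, and the second was posed as a way of extending (ii) to all graphs.

\begin{quest}\label{q1}
Is the sequence $\eps_n(R)$ eventually non-decreasing?
\end{quest}

\begin{quest}[{\cite[Question 4.9]{BDGMS}}]\label{q2}
Does the $h$-polynomial of the quotient by an edge ideal have a unique, possibly multiple, root of minimal modulus?
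\end{quest}

\subsection{Overview of the paper}

\subsubsection*{Section 2}
Our main result is relative, and places no hypothesis on the source ring.

\begin{thmx}\label{thmA}
Let $S\to R$ be a Golod homomorphism with kernel $J$, and set $d_n=\eps_n(R)-\eps_n(S)$. Then $d_{n+1}\ge d_n$ for all $n\ge4$. The inequality is strict for all $n\ge8$, unless $J$ is zero or is generated by a non-zerodivisor.

In particular, if $\widehat R$ is obtained from a regular local ring by finitely many Golod homomorphisms and is not a complete intersection, then
\[
\eps_4(R)\le\cdots\le\eps_8(R)<\eps_9(R)<\eps_{10}(R)<\cdots.
\]
\end{thmx}

The numbers $d_n$ are determined by the Betti numbers of $R$ over $S$, whose generating series can be transcendental. We therefore avoid singularity analysis. Instead we realise the $d_n$ as the ranks of an auxiliary Lie algebra over $\Q$, on most of which an element of degree one acts injectively.

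\subsubsection*{Section 3}
A \emph{monomial ring} is a ring $R=k[x_1,\dots,x_e]/I$ with $I$ generated by monomials of degree $\ge2$. Join two minimal generators of $I$ when they share a variable. The connected components of this graph express $R$ as a tensor product of a polynomial ring and of monomial rings which we call the \emph{components} of $R$.

\begin{thmx}\label{thmB}
Let $R$ be a monomial ring which is not a complete intersection, and let $r=1/\rho$ be the radius of convergence of $P^R_k$.
\begin{enumerate}[i)]
\item For $n\ge3$, the difference $\eps_{n+1}(R)-\eps_n(R)$ is at least its value for $k[x,y]/(x^2,xy)$. In particular
$\eps_3(R)\le\eps_4(R)<\eps_5(R)<\eps_6(R)<\cdots$.
\item The only pole of $P^R_k$ in $|t|\le r$ is $r$. Its order $b$ is the number of components of $R$ whose Poincar\'e series has radius $r$.
\item We have $\eps_n(R)=b\rho^n/n+O(\theta^n)$ for some $\theta<\rho$.
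\end{enumerate}
\end{thmx}

The deviations of $k[x,y]/(x^2,xy)$ begin $2,2,1,1,2$, so both thresholds in i) are optimal.

\subsubsection*{Section 4}
We then treat the class of rings in which Anick \cite{An} found the first irrational Poincar\'e series.

\begin{thmx}\label{thmC}
Let $R$ be a local ring with $\m^3=0$ which is not a complete intersection. Then $\eps_n(R)=b\rho^n/n+O(\theta^n)$, with $b\in\{1,2\}$, $\rho>1$ and $\theta<\rho$. In particular the deviations are eventually strictly increasing.
\end{thmx}

\subsubsection*{Section 5}
Lastly we answer Question \ref{q2}, for all algebras with a quadratic Gr\"obner basis, and explain what remains of Question \ref{q1}.

\subsection{Preliminaries}

Graded rings are treated as local rings by localising at the irrelevant ideal. Graded Lie algebras follow the Koszul sign rule. We write $T(V)$ and $\LL(V)$ for the tensor algebra and the free Lie algebra on a graded vector space $V$, and $V(t)$ for its Hilbert series. Our general reference is \cite{Av}.

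\begin{defn}
A surjection of local rings $S\to R$ with kernel in $\m_S^2$ is \emph{Golod} if
\[
P^R_k=\frac{P^S_k}{1-t(P^S_R-1)}.
\]
\end{defn}

Each $F\in1+t\Z[[t]]$ has a unique product expansion of the shape defining the deviations. We call its exponents $e_n(F)$. They satisfy $e_n(FG)=e_n(F)+e_n(G)$. If $F$ is the Hilbert series of the enveloping algebra of a graded Lie algebra $\g$, then $e_n(F)=\dim\g_n$ by the Poincar\'e--Birkhoff--Witt (PBW) theorem. Writing $\log F=\sum u_nt^n$, M\"obius inversion gives
\begin{equation}\label{mob}
n\,e_n(F)=\sum_{j\mid n}(-1)^{n+j}\mu(n/j)\,j\,u_j.
\end{equation}

We will use Pringsheim's theorem: a series with non-negative coefficients and finite radius of convergence $r$ is singular at $t=r$. The next two lemmas are standard, and are the tools used in \cite[\S4]{BDGMS}.

\begin{lem}\label{asym}
Let $r=1/\rho<1$ and $b\ge1$. If $(1-\rho t)^bF$ is holomorphic without zeros on a disc centred at $0$ of radius greater than $r$, then $e_n(F)=b\rho^n/n+O(\theta^n)$ for some $\theta<\rho$.
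\end{lem}
\begin{proof}
Taking logarithms gives $u_n=b\rho^n/n+O(\theta_0^n)$ with $\theta_0<\rho$. The terms with $j<n$ in \eqref{mob} add up to $O(\rho^{n/2})$.
\end{proof}

\begin{lem}\label{aper}
Let $f$ be a series with non-negative coefficients, two consecutive ones being non-zero. If $f(r)\le1$, then $|f(z)|<1$ for all $z\ne r$ with $|z|\le r$.
\end{lem}
\begin{proof}
This is clear for $|z|<r$. If $|z|=r$ and $z\ne r$, then $z^j$ and $z^{j+1}$ have different arguments, so the triangle inequality is strict.
\end{proof}

\section{Partial Euler characteristics and Theorem A}

\subsection*{An injective operator of degree one}

Let $y,z\in t^2\Z[[t]]$ have non-negative coefficients. Choose graded $\Q$-vector spaces $Y,Z$ with these Hilbert series.

\begin{prop}\label{key}
Let $y'\in\Z[[t]]$ satisfy $0\le y'\le y$ coefficientwise, and set
\[
a_n=e_n\Big(\frac1{(1-t)(1-z)-y}\Big),\qquad a'_n=e_n\Big(\frac1{1-t-y'}\Big).
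\]
For all $n\ge3$ we have $a'_{n+1}\ge a'_n$ and
\[
a_{n+1}-a_n\ \ge\ (a'_{n+1}-a'_n)-\dim T(Z)_n.
\]
\end{prop}

\begin{proof}
Let $\xi$ be a generator of degree one, and consider the free product
\[
\g=\mathfrak a*\LL(Y),\qquad \mathfrak a=\LL(\xi)\times\LL(Z).
\]
The algebra $B=U\mathfrak a$ has Hilbert series $1/((1-t)(1-z))$, and
\[
U\g=\bigoplus_{j\ge0}B\otimes(Y\otimes B)^{\otimes j}.
\]
Summing the geometric series shows that $\dim\g_n=a_n$. The index $j$ defines a second grading on $\g$. Thus $\g=\mathfrak a\oplus\n$, where $\n$ is the ideal formed by the components with $j\ge1$. Since $\LL(\xi)$ lives in degrees $1$ and $2$, we have
\begin{equation}\label{split}
a_n=\dim\LL(Z)_n+\dim\n_n\qquad(n\ge3).
\end{equation}

We claim that $D=\mathrm{ad}\,\xi$ is injective on $\n$. Inside $U\g$ we have $D^2=u-v$, where $u$ and $v$ are left and right multiplication by $\xi^2$. On a summand with $j\ge1$, the operator $u$ acts on the first copy of $B$ and $v$ acts on the last, and these are distinct tensor factors. By PBW, $B$ is free over $\Q[\xi^2]$ on either side. Hence this summand is a free $\Q[u,v]$-module, on which $u-v$ is injective. This proves the claim, and so
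\begin{equation}\label{coker}
\dim\n_{n+1}-\dim\n_n=\dim(\n/D\n)_{n+1}.
\end{equation}

Now take $Y'\subseteq Y$ with Hilbert series $y'$. The above applies equally to $\g'=\LL(\xi)*\LL(Y')$ and its ideal $\n'$, giving
\[
a'_{n+1}-a'_n=\dim(\n'/D\n')_{n+1}\ge0\qquad(n\ge3).
\]
Killing $Z$ and a complement of $Y'$ retracts $\g$ onto $\g'$, compatibly with $D$. Therefore $\n'/D\n'$ is a direct summand of $\n/D\n$. The result follows from \eqref{split}, \eqref{coker} and the inclusion $\LL(Z)\subseteq T(Z)$.
\end{proof}

\subsection*{Two comparison sequences}

Define $g_n=e_n\big(1/(1-t-t^2)\big)$. Let $p_n$ be the dimension in degree $n$ of the tensor algebra with one generator in each odd degree $\ge3$. Then $p_0=1$, $p_1=p_2=0$ and $p_n=p_{n-2}+p_{n-3}$ for $n\ge3$.

\begin{lem}\label{num}
\begin{enumerate}[i)]
\item We have $g_4=g_3$, and $g_{n+1}-g_n\ge\max(1,p_n)$ for $n\ge4$. Moreover $g_{n+1}-g_n>p_n$ for $n\ge8$.
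\item If $y'=t^3+t^c$ with $c\in\{4,5\}$, then $a'_{n+1}>a'_n$ for $n\ge7$.
\end{enumerate}
\end{lem}

\begin{proof}
i) For $F=1/(1-t-t^2)$, the numbers $ju_j$ in \eqref{mob} are the Lucas numbers $L_j=1,3,4,7,11,\dots$. This gives the following table, which proves the claim for $n\le13$.
\[
\begin{array}{c|cccccccccccc}
n&3&4&5&6&7&8&9&10&11&12&13&14\\ \hline
g_n&1&1&2&3&4&5&8&13&18&25&40&62\\
p_n&1&0&1&1&1&2&2&3&4&5&7&9
\end{array}
\]
By \eqref{mob} we have $|ng_n-L_n|\le\sum_{1\le j\le n/2}L_j<L_{\lfloor n/2\rfloor+2}$. For $n\ge14$ we also have $L_{n+1}\ge1.6L_n$ and $1.6n/(n+1)\ge1.49$. Hence
\[
n(g_{n+1}-g_n)\ge0.49L_n-2L_{\lfloor(n+5)/2\rfloor},
\]
and it suffices to show that
\[
0.49L_n>2L_{\lfloor(n+5)/2\rfloor}+np_n.
\]
For $n=14$ this reads $0.49\cdot843>152+126$, and for $n=15$ it reads $0.49\cdot1364>246+180$. On passing from $n$ to $n+2$, the left side is multiplied by at least $2.6$. The first term on the right is multiplied by at most $2$. The second is multiplied by at most $16/7$, since $p_{n+2}=p_n+p_{n-1}\le2p_n$. The inequality follows by induction.

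ii) Let $\eta,\eta'$ be generators of $Y'$ in degrees $3$ and $c$. The part of $\g'$ which is linear in $\eta'$ is a $D$-stable summand of $\n'$. By Lazard elimination it is the free $T(\xi,\eta)$-module on $\eta'$. Its elements $\eta\xi^j\cdot\eta'$ do not lie in the image of $D$, and they occur in every degree $\ge c+3$. So $(\n'/D\n')_{n+1}\ne0$ for $n\ge7$.
\end{proof}

\subsection*{Partial Euler characteristics}

Let $S$ be any local ring, let $J$ be a non-zero proper ideal, and let $R=S/J$. Write $P^S_R=\sum\beta_it^i$ and
\[
\chi_i=\beta_i-\beta_{i-1}+\cdots+(-1)^i\beta_0.
\]
Thus $\chi_0=1$, $\chi_1=\beta_1-1\ge0$ and $\chi_{i-1}+\chi_i=\beta_i$. Recall the theorem of Auslander--Buchsbaum that a non-zero ideal of finite projective dimension contains a non-zerodivisor.

\begin{lem}\label{euler}
\begin{enumerate}[a)]
\item If $J_\p\ne0$ for some minimal prime $\p$ of $S$, then $\chi_i\ge0$ for all $i$.
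\item Otherwise, $\chi_i\ge1$ for $i$ even and $\chi_i\ge-1$ for $i$ odd. Furthermore, $\chi_i=-1$ implies $\chi_{i-1}\ge2$.
\end{enumerate}
\end{lem}

\begin{proof}
For a minimal prime $\p$, the function $\lambda(M)=\mathrm{length}(M_\p)/\mathrm{length}(S_\p)$ is additive and non-negative. Applying it to a truncation of the minimal resolution of $R$ gives
\[
\chi_i=\lambda(\Omega^{i+1}R)+(-1)^i\lambda(R).
\]
In case a) we may choose $\p$ with $\lambda(R)<1$. The integer $\chi_i$ is then greater than $-1$.

In case b) we have $\lambda(R)=1$, which gives the first two inequalities. Here $J$ contains no non-zerodivisor, so $\beta_i\ge1$ for all $i$. If $\chi_i=-1$, then $\chi_{i-1}=\beta_i+1\ge2$.
\end{proof}

\subsection*{Putting it together}

\begin{prop}\label{cases}
Let $S\to R$ be Golod with kernel $J\ne0$, and let $d_n=\eps_n(R)-\eps_n(S)$. The following hold for $n\ge3$.
\begin{enumerate}[1)]
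\item In case a) of Lemma \ref{euler}, we have $d_{n+1}\ge d_n$.
\item In case a), if $J$ is not principal, then $d_{n+1}-d_n\ge g_{n+1}-g_n$.
\item In case a), if $J$ is generated by a zerodivisor and $n\ge7$, then $d_{n+1}>d_n$.
\item In case b), we have $d_{n+1}-d_n\ge g_{n+1}-g_n-p_n$.
\end{enumerate}
\end{prop}

\begin{proof}
Set $w=\sum_{i\ge1}\chi_it^{i+1}$. Since $P^S_R=(1+t)\sum\chi_it^i$, we have
\[
1-t(P^S_R-1)=(1+t)(1-t-w).
\]
The factor $1+t$ only affects $e_1$, so $d_n=e_n\big(1/(1-t-w)\big)$ for $n\ge2$.

In case a) we apply Prop.\ \ref{key} with $y=w$ and $z=0$, which gives 1). For 2) we have $\chi_1\ge1$, and we take $y'=t^2$. For 3) all $\beta_i$ are positive and $\beta_1=1$. Hence $\chi_2=\beta_2\ge1$ and $\chi_3+\chi_4=\beta_4\ge1$, so we may take $y'$ as in Lemma \ref{num} ii).

In case b), let $z$ be the sum of the $t^i$ for which $\chi_i=-1$. These $i$ are odd and at least $3$, so $\dim T(Z)_n\le p_n$. Set $y=w-(1-t)z$, so that $1-t-w=(1-t)(1-z)-y$. By Lemma \ref{euler} b), the coefficients of $y$ are non-negative, and they are positive in every odd degree $\ge3$. We may therefore take $y'=t^3/(1-t^2)$. Since
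\[
1-t-\frac{t^3}{1-t^2}=\frac{1-t-t^2}{1-t^2},
\]
we have $a'_n=g_n$ for $n\ge3$, and 4) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
If $J=0$ then all $d_n$ vanish. Otherwise the statements about $d_n$ follow from Prop.\ \ref{cases} and Lemma \ref{num} i).

Deviations are unchanged by completion, and those of a regular ring vanish for $n\ge2$. The last statement follows by adding the contributions of the maps in the chain. At least one of them is strictly increasing for $n\ge8$, as otherwise $R$ would be a complete intersection.
\end{proof}

\section{Retracts of monomial rings and Theorem B}

\subsection*{Adding one variable}

We first recall Herzog's formula for retracts \cite{He}. If $A\to R\to A$ are local homomorphisms composing to the identity, then
\begin{equation}\label{ret}
P^R_M=P^A_M\,P^R_A
\end{equation}
for every finitely generated $A$-module $M$. Indeed, the tensor product over $A$ of the minimal $A$-resolution of $M$ with the minimal $R$-resolution of $A$ is the minimal $R$-resolution of $M$. This argument respects any gradings that are present.

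The next lemma is a special case of a classical result on ideals with a regular common factor, which goes back to Shamash \cite{Sh}. We include a proof because we need its multigraded form.

\begin{lem}\label{step}
Let $J$ be a proper ideal of a local ring $A$, and let $R=A[x]/(xJ)$, localised at $(\m_A,x)$. Then
\[
P^R_k=\frac{(1+t)P^A_k}{1-t^2P^A_J},
\]
and the map to $R$ from the corresponding localisation of $A[x]$ is Golod.
\end{lem}

\begin{proof}
Setting $x=0$ retracts $R$ onto $A$, and there is an exact sequence
\[
0\to J\to R\xrightarrow{\ x\ }R\to A\to0
\]
in which $R$ acts on $J$ through $A$. By \eqref{ret},
\[
P^R_A=1+t+t^2P^R_J=1+t+t^2P^A_JP^R_A.
\]
Solving for $P^R_A$ and applying \eqref{ret} to $k$ gives the formula. The last claim follows since $P^{A[x]}_k=(1+t)P^A_k$ and $P^{A[x]}_R=1+tP^A_J$.
\end{proof}

A monomial ring is the quotient of its polarisation by a regular sequence of linear forms. Polarising thus multiplies the Poincar\'e series by a power of $1+t$, and it does not change which generators share a variable. So for the rest of this section we assume that $I$ is squarefree, and that $R$ is not a complete intersection. In particular $r<1$.

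Let $I_j$ be generated by those minimal generators of $I$ which involve only $x_1,\dots,x_j$, and let $S_j=k[x_1,\dots,x_e]/I_j$. Each map in the chain
\[
k[x_1,\dots,x_e]=S_0\to S_1\to\cdots\to S_e=R
\]
has the form given in Lemma \ref{step}, with $x=x_j$. Hence
\begin{equation}\label{fact}
P^R_k=\frac{(1+t)^e}{(1-f_1)\cdots(1-f_e)},\qquad f_j=t\big(P^{S_{j-1}}_{S_j}-1\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmB} i)]
The rings $S_j$ are reduced, so each map with non-zero kernel falls under case a) of Lemma \ref{euler}. Since $R$ is not a complete intersection, some variable divides two minimal generators of $I$. Renumber so that it is $x_e$. The last map then has a non-principal kernel, and Prop.\ \ref{cases} gives
\[
\eps_{n+1}(R)-\eps_n(R)\ge g_{n+1}-g_n\qquad(n\ge3).
\]
The ring $k[x,y]/(x^2,xy)$ has Poincar\'e series $(1+t)/(1-t-t^2)$, so its deviations are the $g_n$ for $n\ge2$. Lemma \ref{num} i) finishes the proof.
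\end{proof}

\subsection*{The dominant pole}

Let $P^R_k(x,t)\in\Z[t][[x_1,\dots,x_e]]$ be the multigraded Poincar\'e series, and set
\[
\Delta_R(x,t)=\frac{\prod_i(1+x_it)}{P^R_k(x,t)}.
\]
Write $R=A[x_e]/(x_eJ)$ with $A=R/(x_e)$. Keeping track of multidegrees in Lemma \ref{step} gives
\begin{equation}\label{multi}
\Delta_R=\Delta_A\cdot\big(1-x_et^2P^A_J(x_1,\dots,x_{e-1},t)\big).
\end{equation}
Any variable may be put last. So $\Delta_R$ has degree at most one in each $x_i$, and is therefore a polynomial. This recovers Backelin's theorem \cite{Ba} that monomial rings have rational Poincar\'e series. Formula \eqref{multi} also shows that setting $x_i=0$ in $\Delta_R$ gives $\Delta_{R/(x_i)}$.

\begin{lem}\label{circle}
For each $j$ we have $f_j(r)\le1$, and $f_j$ has radius of convergence greater than $r$. In the disc $|t|\le r$, the function $P^R_k$ has no zero, and its only pole is $r$.
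\end{lem}

\begin{proof}
By \eqref{fact}, the series $1/(1-f_j)$ is coefficientwise at most $P^R_k$. Thus $f_j<1$ on $(0,r)$, and $f_j(r)\le1$. The series $f_j$ is rational, because $1-f_j=P^{S_{j-1}}_k/P^{S_j}_k$. Being bounded on $(0,r)$, it has no pole at $r$, and by Pringsheim's theorem its radius exceeds $r$.

Now either $f_j\in\{0,t^2\}$, or the coefficients of $t^2$ and $t^3$ in $f_j$ are both non-zero. By Lemma \ref{aper} and the inequality $r<1$, the only possible zero of $1-f_j$ in $|t|\le r$ is $r$. We conclude by \eqref{fact}.
\end{proof}

\begin{prop}\label{simple}
Assume that $R$ has a single component. Then the pole of $P^R_k$ at $r$ is simple.
\end{prop}

\begin{proof}
We may assume that every variable divides some minimal generator of $I$. Let $A=R/(x_e)$, so that $P^R_k=(1+t)P^A_k/(1-f_e)$. The radius of $P^A_k$ is at least $r$. Since $f_e'(r)>0$, it suffices to show that this radius is greater than $r$.

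Suppose that it equals $r$. Specialise $t=r$, and regard $\Delta_R$ and $\Delta_A$ as polynomials in the $x_i$. Then $\Delta_A$ vanishes at $\mathbf 1=(1,\dots,1)$. By \eqref{multi},
\[
\Delta_R=\Delta_A-x_eE,\qquad E=\Delta_A\cdot F,
\]
where $E$ is a polynomial and $F=r^2P^A_J(x_1,\dots,x_{e-1},r)$. The series $F$ has non-negative coefficients, and $F(\mathbf 1)=f_e(r)\le1$. The one-variable series $F(s,\dots,s)$ is rational and converges at $s=1$, so its radius exceeds $1$ as in the previous lemma. Hence $F$ is holomorphic near $\mathbf 1$.

Let $G$ be an irreducible complex factor of $\Delta_A$ which vanishes at $\mathbf 1$. Near $\mathbf 1$, the polynomial $E=\Delta_AF$ vanishes on the hypersurface $G=0$. A non-empty open piece of this hypersurface is Zariski dense in it, so $G$ divides $E$. Thus $\Delta_R=GH$ for a polynomial $H$, and we may scale so that $G(0)=H(0)=1$.

As $\Delta_R$ has degree at most one in each variable, $G$ and $H$ involve disjoint sets of variables. The set $U$ of variables in $G$ is non-empty and does not contain $x_e$. Since $R$ has a single component, some minimal generator $x^\sigma$ of $I$ involves variables both inside and outside $U$. Set all variables outside $\sigma$ to zero. The resulting quotient of $R$ is the hypersurface defined by $x^\sigma$, so we obtain
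\[
1-r^2x^\sigma=G|_\sigma\cdot H|_\sigma.
\]
Setting the variables outside $U$ to zero gives $G|_\sigma=1$. Setting those in $U$ to zero gives $H|_\sigma=1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB} ii) and iii)]
Poincar\'e series are multiplicative on tensor products, and a complete intersection has radius at least $1$. So ii) follows from Lemma \ref{circle} and Prop.\ \ref{simple}. Since $P^R_k$ is rational and has no zero in $|t|\le r$, Lemma \ref{asym} gives iii).
\end{proof}

\section{Rings with $\m^3=0$ and Theorem C}

Let $\m^3=0$, and write $H(t)=1+et+at^2$ with $e=\dim_k\m/\m^2$ and $a=\dim_k\m^2$. Let $A\subseteq\mathrm{Ext}_R(k,k)$ be the subalgebra generated in degree one. It is the enveloping algebra of the subalgebra $\mathfrak h$ of the homotopy Lie algebra generated in degree one, and PBW holds for it in every characteristic; see \cite[\S10]{Av}.

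\begin{thm}[L\"ofwall \cite{Lo}]\label{lof}
The algebra $A$ is quadratic, with $e$ generators and $a$ linearly independent relations, and
\[
\frac1{P^R_k(t)}=\frac{1+t^{-1}}{A(t)}-\frac{H(-t)}t.
\]
\end{thm}

Define the graded left module $W$ by the exact sequence
\[
0\to W\to A(-2)^a\to A(-1)^e\to A\to k\to0.
\]
It lives in degrees $\ge3$, and $H(-t)A(t)=1+W(t)$. L\"ofwall's formula becomes
\begin{equation}\label{short}
P^R_k=\frac{A(t)}{1-f},\qquad f=t^{-1}W(t).
\end{equation}
Let $s$ be the smaller of $1$ and the radius of convergence of $A(t)$. On $|t|<s$ the series $f$ converges. On the same disc $A(t)$ has no zeros, since its PBW product converges absolutely there.

\begin{lem}\label{W}
Assume that $W\ne0$ and that $R$ is not a complete intersection.
\begin{enumerate}[i)]
\item The series $f$ has two consecutive non-zero coefficients.
\item We have $f(r)=1$ for some $r\in(0,s)$.
\end{enumerate}
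\end{lem}

\begin{proof}
i) It is enough to show that $A_1W\ne0$. Suppose first that $\mathfrak h_2$ contains an element $c\ne0$. By PBW, $A$ is free over $k[c]$, so $cW\ne0$. As $c\in A_1A_1$, this gives $A_1W\ne0$.

If $\mathfrak h_2=0$, then $A$ is an exterior algebra and $a=\binom{e+1}2$. The map $A_1^a\to A_2^e$ has a non-zero kernel $W_3$ for dimension reasons. Since $R$ is not a complete intersection we have $e\ge2$, so no non-zero element of $A_1^a$ is killed by $A_1$.

ii) It suffices to show that $f$ takes a value $\ge1$ on $(0,s)$. If $s=1$ and this fails, then $P^R_k$ converges on the unit disc by \eqref{short}. That forces $R$ to be a complete intersection \cite[\S8.2]{Av}.

Let $s<1$. Since $A$ is generated in degree one, the sequence $\dim A_n$ is submultiplicative. Fekete's lemma gives $\dim A_n\ge s^{-n}$, so $A(t)\to\infty$ as $t\to s$. Choose a non-zero $w\in W_{d+2}\subseteq A_d^a$, and let $A'=U(\mathfrak h_{>d})$. By PBW, $A$ is a free left $A'$-module on a basis which contains a $k$-basis of $A_d$. Hence $A'w$ is free, and $W(t)\ge t^{d+2}A'(t)$ coefficientwise. The quotient $A(t)/A'(t)$ is a finite product of PBW factors, and so is bounded on $(0,s]$. It follows that $f(t)\to\infty$ as $t\to s$.
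\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Suppose that $W=0$. Then $P^R_k=1/(1-et+at^2)$, and its radius $r<1$ is a root of the denominator by Pringsheim's theorem. The other root, if there is one, is then real and positive, so it is at least $r$. Lemma \ref{asym} applies with $b=1$ or $b=2$.

Suppose that $W\ne0$, and let $r$ be as in Lemma \ref{W}. By Lemma \ref{aper}, $r$ is the only zero of $1-f$ in $|t|\le r$, and it is simple because $f'(r)>0$. As $r<s$, formula \eqref{short} shows that Lemma \ref{asym} applies with $b=1$.
\end{proof}

\section{Applications and discussion}

\subsection*{Application: algebras with a quadratic Gr\"obner basis}

A standard graded algebra is \emph{LG-quadratic} if it is the quotient, by a regular sequence of linear forms, of an algebra whose ideal has a quadratic Gr\"obner basis. Examples include quotients by edge ideals, Veronese and Segre rings, and Pl\"ucker coordinate rings of Grassmannians.

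\begin{cor}\label{LG}
Let $R$ be LG-quadratic and not a complete intersection. Then its $h$-polynomial has a unique root $-1/\rho$ of minimal modulus. If $b$ is the multiplicity of this root, then
\[
\eps_3(R)\le\eps_4(R)<\eps_5(R)<\cdots\qquad\text{and}\qquad\eps_n(R)\sim b\rho^n/n.
\]
\end{cor}

\begin{proof}
Passing to an initial ideal gives a quadratic monomial ring $T$ with the same $h$-polynomial $h$. Both rings are Koszul, so their Poincar\'e series are $(1+t)^{\dim R}/h(-t)$ and $(1+t)^{\dim T}/h(-t)$. They therefore have the same deviations for $n\ge2$, and $T$ is not a complete intersection. In the open unit disc, the poles of $P^T_k$ are exactly the roots of $h(-t)$. Now apply Theorem \ref{thmB} to $T$.
\end{proof}

A complete intersection of quadrics has $h$-polynomial $(1+t)^c$, so Question \ref{q2} has a positive answer for every graph with an edge. For an edge ideal, $P^R_k$ is also the growth series of a right-angled Coxeter group. In that special case, the uniqueness of the root can alternatively be obtained from the Perron--Frobenius analysis of these groups by Kolpakov and Talambutsa \cite{KT}.

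\subsection*{Application: transcendental Poincar\'e series}

By Theorem \ref{thmA}, a positive answer to Question \ref{q1} passes from a ring to any of its Golod quotients. Combining our three theorems, we obtain the following.

\begin{cor}
Question \ref{q1} has a positive answer for every ring obtained by finitely many Golod homomorphisms from a regular ring, a monomial ring, or a ring with $\m^3=0$.
\end{cor}

\begin{exmp}
Jacobsson \cite{Ja} constructed a module $M$ with transcendental Poincar\'e series over a tensor product $T$ of two algebras with square-zero maximal ideal. Let $J\subseteq T^c$ be its first syzygy. Identifying $T^c$ with the ideal $(y_1,\dots,y_c)$ makes $J$ an ideal of the monomial ring
\[
A=T\otimes_kk[y_1,\dots,y_c]/(y_1,\dots,y_c)^2,
\]
and $P^A_J=P^T_J/(1-ct)$ by \eqref{ret}. By Lemma \ref{step}, the ring $R=A[x]/(xJ)$ has a transcendental Poincar\'e series. Nevertheless, Theorems \ref{thmA} and \ref{thmB} give $\eps_4(R)<\eps_5(R)<\eps_6(R)<\cdots$.
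\end{exmp}

\subsection*{Discussion}

We have not answered Question \ref{q1} for arbitrary local rings. Our arguments rest on factors of $P^R_k$ of the form $1/(1-f)$, where $f$ has non-negative coefficients and comes from a module. We know of no such factorisation in general. The following would be a natural next case.

\begin{quest}
Does Corollary \ref{LG} hold for every commutative Koszul algebra which is not a complete intersection?
\end{quest}

\begin{thebibliography}{99}
\bibitem{An} D. J. Anick, \emph{A counterexample to a conjecture of Serre}, Ann. of Math. 115 (1982), 1--33.
\bibitem{Av} L. L. Avramov, \emph{Infinite free resolutions}, in Six Lectures on Commutative Algebra, Progr. Math. 166, Birkh\"auser, 1998, 1--118.
\bibitem{Ba} J. Backelin, \emph{Les anneaux locaux \`a relations monomiales ont des s\'eries de Poincar\'e--Betti rationnelles}, C. R. Acad. Sci. Paris 295 (1982), 607--610.
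\bibitem{BDGMS} A. Boocher, A. D'Al\`i, E. Grifo, J. Monta\~no and A. Sammartano, \emph{On the growth of deviations}, Proc. Amer. Math. Soc. 144 (2016); arXiv:1504.01066.
\bibitem{Hal} S. Halperin, \emph{The nonvanishing of the deviations of a local ring}, Comment. Math. Helv. 62 (1987), 646--653.
\bibitem{He} J. Herzog, \emph{Algebra retracts and Poincar\'e-series}, Manuscripta Math. 21 (1977), 307--314.
\bibitem{Ja} C. Jacobsson, \emph{Finitely presented graded Lie algebras and homomorphisms of local rings}, J. Pure Appl. Algebra 38 (1985), 243--253.
\bibitem{KT} A. Kolpakov and A. Talambutsa, \emph{Spherical and geodesic growth rates of right-angled Coxeter and Artin groups are Perron numbers}, Discrete Math. 343 (2020).
\bibitem{Lam} P. Lambrechts, \emph{Analytic properties of Poincar\'e series of spaces}, Topology 37 (1998), 1363--1370.
\bibitem{Lo} C. L\"ofwall, \emph{On the subalgebra generated by the one-dimensional elements in the Yoneda Ext-algebra}, Lecture Notes in Math. 1183, Springer, 1986, 291--338.
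\bibitem{Sh} J. Shamash, \emph{The Poincar\'e series of a local ring}, J. Algebra 12 (1969), 453--470.
\bibitem{Sun} L.-C. Sun, \emph{Growth of Betti numbers of modules over generalized Golod rings}, J. Algebra 199 (1998), 88--93.
\end{thebibliography}

\end{document}
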